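\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\les}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the two-speed critical curve]
{A Short Proof of the Critical Curve Theorem for Radial Wave Systems
with Two Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dai, Liu, and Wang
on radial solutions of
\[
  u_{tt}-c_1^2\Delta u=|v_t|^p,\qquad
  v_{tt}-c_2^2\Delta v=|u_t|^q,\qquad c_1\ne c_2,
\]
in three space dimensions. For $1<p,q<2$, that theorem identifies
$pq=2+\max\{1/p,1/q\}$ as the boundary between small-data global existence
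and blow-up. Global existence follows here from one change of variables and
one application of the contraction principle. Critical blow-up follows from
a single explicit free wave, whichever component is the faster. The argument
also improves the critical lifespan bound from
$\exp(C\ep^{-pq\min\{p,q\}})$ to $\exp(C\ep^{-(pq-1)\min\{p,q\}})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $c_1,c_2>0$ and $p,q>1$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
 &u_{tt}-c_1^2\Delta u=|v_t|^p, &&(t,x)\in[0,T)\times\R^3,\\
 &v_{tt}-c_2^2\Delta v=|u_t|^q, &&(t,x)\in[0,T)\times\R^3,\\
 &(u,u_t,v,v_t)|_{t=0}=\ep(f_1,g_1,f_2,g_2),
\end{aligned}
\right.
\end{equation}
with $0<\ep\le1$ and radially symmetric profiles
\begin{equation}\label{eq:data}
 (f_i,g_i)\in C_c^2(\R^3)\times C_c^1(\R^3),\qquad i=1,2.
\end{equation}

We begin with the background. The scalar model is Glassey's equation
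$u_{tt}-\Delta u=|u_t|^p$ in $\R^n$. For radial data its critical power is
$1+2/(n-1)$; see Zhou \cite{Z01}, Hidano--Wang--Yokoyama \cite{HWY}, and the
works cited there. For the system with $c_1=c_2$ and $p\le q$, the blow-up
result of Deng \cite{Deng} and the radial existence result of Kubo, Kubota,
and Sunagawa \cite{KKS} meet along the curve
\[
 q(p-1)=2.
\]
Upper and lower bounds for the lifespan in that case are due to Ikeda,
Sobajima, and Wakasa \cite{ISW} and to Dai, Liu, and Wang \cite{DLW2},
respectively.

Unequal speeds weaken the interaction. For $c_1\ne c_2$, small radial
solutions were shown in \cite{KKS} to be global when $pq-1>\max\{p,q\}$,
while Xu \cite{Xu} obtained blow-up when $p+q+2\ge6(pq-1)$. Dai, Liu, and
Wang \cite{DLW} recently discovered that the threshold is governed by the
sign of
\[
 \Gamma(p,q):=2+\max\Bigl\{\frac1p,\frac1q\Bigr\}-pq .
\]
Theirs is the only proof that we know of, and our aim is to give a simpler
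one.

\subsection{Main result}

The notion of solution and the lifespan $T_\ep$ are defined in
Section~\ref{sec:radial}.

\begin{theorem}\label{thm:main}
Let $c_1\ne c_2$, and let the data be radial and satisfy \eqref{eq:data}.
\begin{enumerate}
\item \emph{Global existence.} If $1<p,q<2$ and $\Gamma(p,q)<0$, then
\eqref{eq:system} has a global radial $C^1$-solution for all sufficiently
small $\ep>0$.
\item \emph{Blow-up.} If $p,q>1$, $\Gamma(p,q)\ge0$, and
\[
 f_i=0,\qquad g_i\ge0,\qquad g_i\not\equiv0,\qquad i=1,2,
\]
then, with $C$ independent of $\ep\in(0,1]$,
\begin{equation}\label{eq:lifespan}
 T_\ep\le
 \begin{cases}
  C\ep^{-(pq-1)/\Gamma(p,q)}, & \Gamma(p,q)>0,\\[1mm]
  \exp\bigl(C\ep^{-(pq-1)\min\{p,q\}}\bigr), & \Gamma(p,q)=0.
 \end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{DLW}, except that the critical bound there is the
weaker $T_\ep\le\exp(C\ep^{-pq\min\{p,q\}})$. We make no claim that
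\eqref{eq:lifespan} is optimal.
\end{remark}

For global existence we use weighted $L^\infty$ estimates in the tradition of
John \cite{John} and of \cite{KKS}, with the scaling-critical weights of
\cite{DLW}. There are two simplifications. First, the convolution estimate,
proved in \cite{DLW} by a decomposition into several regions and cases,
follows from homogeneity. Second, \cite{DLW} contracts in a weak norm and
then recovers regularity through local existence, uniqueness, and a
continuation criterion. We raise the weak norm to a power less than one and
add the norm of the derivative. The solution map is a contraction in the
resulting complete metric, so its fixed point already has the required
regularity. This metric is a way of packaging the familiar use of H\"older
continuity to prove that the derivatives of Picard iterates converge.

For blow-up we take from \cite{DLW} the spatial integrals of $u_t$ and $v_t$,
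their first lower bound, and the plan of gaining a logarithm from a pairing
and H\"older's inequality. In \cite{DLW} this gain needs two separate
constructions, according to the order of the speeds. One superposes
exponential eigenfunctions, and the other combines transported cutoffs with
pointwise bounds between the two cones. We replace both by the free wave
\[
 \frac1r\Bigl[(\tau+|r-c_2t|)^{-1/p'}-(\tau+r+c_2t)^{-1/p'}\Bigr],
 \qquad r=|x|,\quad p'=\frac p{p-1}.
\]
Inside the cone $r=c_2t$, this is the three-dimensional form of the
self-similar test function used for the Strauss problem by Zhou \cite{Z07},
Zhou--Han \cite{ZH}, and in \cite{ISW}. The absolute value continues it to a
positive solution outside the cone, and for this reason the order of the
speeds plays no role. We also replace the two Kato-type lemmas of \cite{DLW}
by one upper bound that does not involve $\ep$. Playing such a bound against
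a lower bound is a known scheme; see \cite[Section~2]{ISW} and
Georgiev--Kita \cite{GK}. The improved lifespan comes from repeating the
logarithmic gain, in the spirit of the iteration in \cite{AKT}. None of the
cited results is used in the proofs.

\subsection{Radial reduction and integral equations}\label{sec:radial}

We regard radial functions as even functions of $r\in\R$. Let $U^0,V^0$ be
the one-dimensional free waves with speeds $c_1,c_2$ and data
$\ep(rf_1,rg_1)$, $\ep(rf_2,rg_2)$. They are odd in $r$ and of class $C^2$.
Put
\[
 L_iH(t,r)=\frac1{2c_i}\int_0^t\int_{r-c_i(t-s)}^{r+c_i(t-s)}
 H(s,\rho)\,d\rho\,ds .
\]
As in \cite{DLW}, a \emph{radial $C^1$-solution} on $[0,T)$ is a radial pair
$(u,v)\in C^1([0,T)\times\R^3)$ such that
\begin{equation}\label{eq:integral}
 ru=U^0+L_1(r|v_t|^p),\qquad rv=V^0+L_2(r|u_t|^q).
\end{equation}
The lifespan $T_\ep$ is the supremum of the $T$ for which such a solution
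exists. For continuous $H$ we have $\partial_tL_iH=K_iH$, where
\[
 K_iH(t)=\int_0^tS_i(t-s)H(s)\,ds,\qquad
 S_i(t)\phi(r)=\frac{\phi(r+c_it)+\phi(r-c_it)}2 .
\]
Hence $w=ru_t$ and $z=rv_t$ solve the closed system
\begin{equation}\label{eq:wz}
 w=U^0_t+K_1N_p(z),\qquad z=V^0_t+K_2N_q(w),\qquad
 N_p(z):=r\,|z/r|^p .
\end{equation}

The scaling exponents of \eqref{eq:system} are
\[
 \alpha=\frac{p+2-pq}{pq-1},\qquad \beta=\frac{q+2-pq}{pq-1}.
\]
They satisfy
\begin{gather}
 \alpha+2=p(\beta+1),\qquad \beta+2=q(\alpha+1),\label{eq:scaling}\\
 p\beta-1=\alpha+1-p=\frac{p}{pq-1}\Bigl(2+\frac1p-pq\Bigr).
 \label{eq:gap}
\end{gather}

We write $\br y=1+|y|$. The constants implicit in $\les$, $\gtrsim$, and
$\simeq$ depend only on $p,q,c_1,c_2$ and the profiles $f_i,g_i$.

Section~\ref{sec:convolution} contains the convolution estimate.
Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:global},
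and part (2) in Section~\ref{sec:blowup}.

\section{A Convolution Estimate}\label{sec:convolution}

In this section and the next, $1<p,q<2$ and $\Gamma(p,q)<0$. Then
$\alpha,\beta>0$, and \eqref{eq:gap} and its symmetric counterpart give
$p\beta<1$ and $q\alpha<1$. For functions on $[0,\infty)\times\R$, set
\[
 \omega_i(t,r)=\br{|r|-c_it},\qquad
 \|w\|_1=\sup\omega_1^\alpha|w|,\qquad
 \|z\|_2=\sup\omega_2^\beta|z| .
\]

\begin{lemma}[Convolution estimate]\label{lem:convolution}
For every continuous function $H$,
\[
 \|K_1H\|_1\les\sup|r|^{p-1}\omega_2^{p\beta}|H|,\qquad
 \|K_2H\|_2\les\sup|r|^{q-1}\omega_1^{q\alpha}|H| .
\]
\end{lemma}

\begin{proof}
By symmetry we need only consider $K_1$. Let $a=c_2/c_1\ne1$. The value
$K_1H(t,r)$ is the mean of the integrals of $H(s,\rho)$ along the two
segments $\rho=y\mp c_1s$, $0\le s\le t$, where $y=r\pm c_1t$. On each of them
$c_2s=a|\rho-y|$, and $\br y\ge\omega_1(t,r)$. It is therefore enough to show
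that
\[
 I(y):=\int_\R|\rho|^{1-p}\br{|\rho|-a|\rho-y|}^{-p\beta}\,d\rho
 \les\br y^{-\alpha}.
\]
Recall from \eqref{eq:scaling} that $(p-1)+p\beta=1+\alpha$.

If $|y|\le1$, then $\br{|\rho|-a|\rho-y|}\simeq\br\rho$ because $a\ne1$. Thus
$I(y)\les\int_\R|\rho|^{1-p}\br\rho^{-p\beta}d\rho<\infty$.
If $|y|\ge1$, the substitution $\rho=y\xi$ gives
\[
 I(y)\le|y|^{-\alpha}\int_\R|\xi|^{1-p}\,
 \bigl||\xi|-a|\xi-1|\bigr|^{-p\beta}\,d\xi .
\]
The last integrand has a singularity of order $p-1<1$ at $\xi=0$ and
singularities of order $p\beta<1$ at $\xi=a/(a\pm1)$. These three points are
distinct, and the integrand is $O(|\xi|^{-1-\alpha})$ at infinity. So the
integral is finite.
\end{proof}

\section{Global Existence}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
For $W=(w,z)$ write $\|W\|=\|w\|_1+\|z\|_2$. Given $0<\delta\le1/2$, let
$\mathcal B_\delta$ be the set of pairs $W$, odd in $r$, such that $W$ and
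$W_r$ are continuous on $[0,\infty)\times\R$ and $\|W\|+\|W_r\|\le\delta$.
Define
\[
 d(W,\widetilde W)=\|W-\widetilde W\|^\theta+\|W_r-\widetilde W_r\|,
 \qquad \theta=\min\{p,q\}-1\in(0,1).
\]
This is a metric on $\mathcal B_\delta$. It is complete, since it has the
same Cauchy sequences and the same limits as the norm $\|W\|+\|W_r\|$. We
seek a fixed point of
\[
 \mathcal TW=\bigl(U^0_t+K_1N_p(z),\ V^0_t+K_2N_q(w)\bigr).
\]

\medskip
\noindent\textbf{Step 1. The source terms.}
Let $(w,z),(\tilde w,\tilde z)\in\mathcal B_\delta$. Since $z$ is odd, the
function $z/r=\int_0^1z_r(t,\lambda r)\,d\lambda$ is continuous. For $|r|\le1$
and $0\le\lambda\le1$ we have $\omega_2(t,\lambda r)\simeq\omega_2(t,r)$,
while $|z/r|\le|z|$ for $|r|\ge1$. Hence the linear expression
$Dz:=pz_r-(p-1)z/r$ satisfies
\begin{equation}\label{eq:D}
 \|Dz\|_2\les\|z\|_2+\|z_r\|_2 .
\end{equation}
The function $N_p(z)$ is odd and continuous, and it has the continuous
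derivative
\[
 \partial_rN_p(z)=j(z/r)\,Dz,\qquad j(x):=|x|^{p-1}\operatorname{sgn}x .
\]
(At $r=0$ both sides equal $|z_r|^p$.) The mean value theorem and the
inequality $|j(x)-j(y)|\le2|x-y|^{p-1}$ give
\begin{equation}\label{eq:differences}
\begin{aligned}
 |r|^{p-1}|N_p(z)-N_p(\tilde z)|
 &\le p\,(|z|+|\tilde z|)^{p-1}|z-\tilde z|,\\
 |r|^{p-1}|\partial_rN_p(z)-\partial_rN_p(\tilde z)|
 &\le|z|^{p-1}|D(z-\tilde z)|+2|z-\tilde z|^{p-1}|D\tilde z| .
\end{aligned}
\end{equation}
The corresponding statements hold for $N_q(w)$.

\medskip
\noindent\textbf{Step 2. Contraction.}
The operators $K_i$ preserve oddness and continuity, and they commute with
$\partial_r$. Let $e=\|W-\widetilde W\|$, so that $e\le2\delta\le1$. By
Lemma~\ref{lem:convolution}, \eqref{eq:D}, and \eqref{eq:differences},
\begin{equation}\label{eq:T}
\begin{aligned}
 \|\mathcal TW-\mathcal T\widetilde W\|&\les\delta^\theta e,\\
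 \|\partial_r(\mathcal TW-\mathcal T\widetilde W)\|
 &\les\delta^\theta\bigl(e+\|W_r-\widetilde W_r\|\bigr)+\delta e^\theta .
\end{aligned}
\end{equation}
Raise the first line to the power $\theta$, add the second, and use
$e\le e^\theta$. This yields
\[
 d(\mathcal TW,\mathcal T\widetilde W)
 \les\delta^{\theta^2}d(W,\widetilde W).
\]
By d'Alembert's formula, the $i$-th component of $\mathcal T0=(U_t^0,V_t^0)$
is $\ep$ times a sum of fixed $C^1_c$ functions of $r+c_it$ and of $r-c_it$.
Since $\br{r\pm c_it}\ge\omega_i$,
\begin{equation}\label{eq:free}
 \|\mathcal T0\|+\|\partial_r\mathcal T0\|\les\ep .
\end{equation}
Taking $\widetilde W=0$ in \eqref{eq:T}, we get
$\|\mathcal TW\|+\|\partial_r\mathcal TW\|\les\ep+\delta^{1+\theta}$.
Fix $\delta$ small, and then let $\ep$ be small in terms of $\delta$. Then
$\mathcal T$ is a contraction of $\mathcal B_\delta$ into itself, so it has a
fixed point $(w,z)$.

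\medskip
\noindent\textbf{Step 3. Return to $(u,v)$.}
Let $U=U^0+L_1N_p(z)$. This function is odd in $r$, and $U_t=w$. It is of
class $C^2$, because $N_p(z)$ and $\partial_rN_p(z)$ are continuous. Therefore
\[
 u:=U/r=\int_0^1U_r(t,\lambda r)\,d\lambda
\]
is even and $C^1$. It thus defines a radial $C^1$ function on
$[0,\infty)\times\R^3$, with $ru_t=w$. Define $v$ in the same way. Then
$N_p(z)=r|v_t|^p$ and $N_q(w)=r|u_t|^q$, so \eqref{eq:integral} holds.
\end{proof}

\begin{remark}
Compact support was used only for \eqref{eq:free}. That estimate still holds
if $(rf_i)'$, $(rf_i)''$, $rg_i$, and $(rg_i)'$ are $O(\br r^{-\alpha})$ for
$i=1$ and $O(\br r^{-\beta})$ for $i=2$. So the proof also covers the
scaling-critical data of \cite[Theorem~3.1]{DLW}.
\end{remark}

\section{Finite-Time Blow-Up}\label{sec:blowup}

We now assume the hypotheses of Theorem~\ref{thm:main}\,(2). No order is
imposed on $c_1$ and $c_2$, so we may suppose that $p\le q$. Then
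$\Gamma=2+1/p-pq\ge0$, which forces $p<2$. Let $(u,v)$ be any radial
$C^1$-solution on $[0,T)$. We shall bound $T$ by comparing an upper and a
lower bound for the spatial integral of $u_t$. The upper bound rests on the
following standard fact.

\subsection{An elementary ODE lemma}

\begin{lemma}\label{lem:ode}
Let $\kappa>0$, and let $X,Y\in C^1([1,2])$ be positive functions with
$X'\ge\kappa Y^p$ and $Y'\ge\kappa X^q$. Then $X(1)\le C(p,q,\kappa)$.
\end{lemma}

\begin{proof}
Define $\nu>1$ by $\frac1\nu=\frac1{p+1}+\frac1{q+1}$. The product $Z=XY$
satisfies
\[
 Z'\ge\kappa\,(X^{q+1}+Y^{p+1})\ge\kappa Z^\nu .
\]
Integrating $Z^{-\nu}Z'$ over $[3/2,2]$ gives
$Z(3/2)^{1-\nu}\ge\kappa(\nu-1)/2$, which bounds $Z(3/2)$ from above. Since
$X$ is increasing, $Z(3/2)\ge X(1)\cdot\frac\kappa2X(1)^q$.
\end{proof}

\subsection{Spatial integrals and the subcritical case}

Let $c=\max\{c_1,c_2\}$, and choose $R$ so that $g_1=g_2=0$ for $|r|\ge R$.
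Then
\begin{equation}\label{eq:support}
 w(t,r)=z(t,r)=0\qquad\text{for }|r|\ge R+ct .
\end{equation}
Indeed, suppose that $t_0<T$ and $|r_0|\ge R+ct_0$. For $t\le t_0$, let $m(t)$
be the maximum of $|w|+|z|$ over $|r-r_0|\le c(t_0-t)$. On this triangle the
free terms in \eqref{eq:wz} vanish and $u_t,v_t$ are bounded. Since
$|N_p(z)|=|v_t|^{p-1}|z|$ and $|N_q(w)|=|u_t|^{q-1}|w|$, we get
$m(t)\le B\int_0^tm(s)\,ds$ for some $B$. Hence $m=0$.

Pair the second equation in \eqref{eq:wz} with a continuous function
$\psi(r)$. As $S_2(t)$ is symmetric,
\begin{equation}\label{eq:pairing}
 \int_\R rv_t(t)\,\psi\,dr
 =\ep\int_\R rg_2\,S_2(t)\psi\,dr
 +\int_0^t\!\!\int_\R r|u_t(s)|^q\,S_2(t-s)\psi\,dr\,ds .
\end{equation}
There is a similar identity for $u_t$. Take $\psi=r$, for which
$S_i(t)\psi=\psi$. We find that
\[
 F(t)=\int_\R u_t\,r^2dr,\qquad G(t)=\int_\R v_t\,r^2dr
\]
are positive $C^1$ functions, with
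\[
 F'(t)=\int_\R|v_t|^p\,r^2dr,\qquad G'(t)=\int_\R|u_t|^q\,r^2dr .
\]
By H\"older's inequality and \eqref{eq:support},
\begin{equation}\label{eq:odes}
 F'\gtrsim t^{3-3p}G^p,\qquad G'\gtrsim t^{3-3q}F^q,\qquad 1\le t<T .
\end{equation}

Fix $t$ with $1\le t<T/2$. By \eqref{eq:odes} and \eqref{eq:scaling}, the
functions $X(s)=t^{\alpha-2}F(ts)$ and $Y(s)=t^{\beta-2}G(ts)$ satisfy the
hypotheses of Lemma~\ref{lem:ode} with $\kappa\simeq1$. So there is a constant
$M$, independent of $\ep$ and $T$, such that
\begin{equation}\label{eq:upper}
 F(t)\le Mt^{2-\alpha},\qquad 1\le t<T/2 .
\end{equation}

For the lower bound, evaluate the second equation in \eqref{eq:wz} at
$r=c_2t+y$ with $y\ge0$. It involves $rg_2$ and $r|u_t|^q$ only on the
half-line $r\ge0$, where both are nonnegative. Hence
$z(t,c_2t+y)\ge\frac\ep2\,yg_2(y)$. Since $p<2$ and $g_2\not\equiv0$,
\[
 F'(t)\ge\int_{c_2t}^\infty r^{2-p}|z|^p\,dr\gtrsim\ep^pt^{2-p},
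\]
and therefore
\begin{equation}\label{eq:lower}
 F(t)\ge A_0t^{3-p},\qquad 0\le t<T,\qquad\text{where }A_0\simeq\ep^p .
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give
$t^{\alpha+1-p}\les\ep^{-p}$ for $1\le t<T/2$. By \eqref{eq:gap}, the exponent
of $t$ is $p\Gamma/(pq-1)$. If $\Gamma>0$, it follows that
$T\les\ep^{-(pq-1)/\Gamma}$, which is the first bound in \eqref{eq:lifespan}.

\subsection{The critical case}

Let $\Gamma=0$. Then $2-\alpha=3-p$, so the same power of $t$ appears in
\eqref{eq:upper} and \eqref{eq:lower}. The next lemma shows that any lower
bound with this power improves itself.

\begin{lemma}[Logarithmic gain]\label{lem:log}
There is $\kappa_0>0$, independent of $\ep$ and $T$, with the following
property. If $A>0$, $\tau\ge1$, and $F(t)\ge At^{3-p}$ for $\tau\le t<T$, then
\[
 F(t)\ge\kappa_0A^{pq}\,t^{3-p}\log(t/\tau),\qquad 4\tau\le t<T .
\]
\end{lemma}

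We first use the lemma to finish the proof of Theorem~\ref{thm:main}. One
application, with $A=A_0$ and $\tau=1$, combines with \eqref{eq:upper} to give
$\ep^{p^2q}\log t\les1$ for $4\le t<T/2$. This is already the bound of
\cite{DLW}.

To reach \eqref{eq:lifespan}, put
$\Lambda=\max\{2/\kappa_0,\,M^{pq-1}\log4\}$ and
\[
 A_k=2^kA_0,\qquad \tau_0=1,\qquad
 \tau_{k+1}=\tau_k\exp\bigl(\Lambda A_k^{1-pq}\bigr).
\]
Let $n$ be the first index with $A_n>M$. For $k<n$ we have
$\tau_{k+1}\ge4\tau_k$ and
$\kappa_0A_k^{pq}\log(\tau_{k+1}/\tau_k)\ge A_{k+1}$. By \eqref{eq:lower} and
$n$ applications of the lemma, $F(t)\ge A_nt^{3-p}$ for $\tau_n\le t<T$. Now
\eqref{eq:upper} forces $T\le2\tau_n$, and
\[
 \log\tau_n\le\Lambda A_0^{1-pq}\sum_{k\ge0}2^{-k(pq-1)}
 \les\ep^{-p(pq-1)} .
\]
This is the second bound in \eqref{eq:lifespan}. Only the lemma is left to
prove.

\begin{proof}[Proof of Lemma~\ref{lem:log}]
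The implicit constants below do not depend on $A$ or $\tau$. Let
$\sigma=1/p'\in(0,1)$. The condition $\Gamma=0$ says that $3-pq=\sigma$, so
\eqref{eq:odes} and the hypothesis give
\begin{equation}\label{eq:source}
 G'(s)\gtrsim A^qs^{\sigma},\qquad \tau\le s<T .
\end{equation}
For $t\ge0$ and $r\in\R$, define
\[
 \Psi(t,r)=h(r-c_2t)-h(r+c_2t),\qquad h(y)=(\tau+|y|)^{-\sigma}.
\]
This function is continuous and odd in $r$, and $r\Psi\ge0$. For $r\ge0$ we
have $\Psi=(1-\xi^\sigma)\,h(r-c_2t)$, where
\[
 \xi=\frac{\tau+|r-c_2t|}{\tau+r+c_2t}\in(0,1],\qquad
 1-\xi=\frac{2\min\{r,c_2t\}}{\tau+r+c_2t}.
\]
Since $\sigma(1-\xi)\le1-\xi^\sigma\le1-\xi$, it follows that
\begin{equation}\label{eq:Psi}
 \frac{\Psi(t,r)}r\simeq\frac{h(|r|-c_2t)}t\gtrsim t^{-1-\sigma},
 \qquad t\ge\tau,\quad 0<|r|\le R+ct .
\end{equation}

Let $2\tau\le t<T$, and take $\psi=\Psi(t,\cdot)$ in \eqref{eq:pairing}.
Directly from the definitions,
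\[
 S_2(t-s)\Psi(t,\cdot)=\tfrac12\Psi(s,\cdot)+\tfrac12\Psi(2t-s,\cdot),
 \qquad 0\le s\le t .
\]
Because $r\Psi\ge0$, all the resulting terms on the right of
\eqref{eq:pairing} are nonnegative. We keep only the term with
$\Psi(s,\cdot)$ and $s\ge\tau$. By \eqref{eq:support}, \eqref{eq:Psi}, and
\eqref{eq:source},
\begin{equation}\label{eq:pairing-lower}
 \int_\R rv_t(t)\,\Psi(t)\,dr
 \gtrsim\int_\tau^ts^{-1-\sigma}G'(s)\,ds\gtrsim A^q\log(t/\tau).
\end{equation}
On the other hand, \eqref{eq:Psi} and $\sigma p'=1$ give
\[
 \int_{|r|\le R+ct}\Bigl(\frac{\Psi(t,r)}r\Bigr)^{p'}r^2dr
 \les t^{2-p'}\int_0^{R+ct}\frac{dy}{\tau+y}
 \les t^{2-p'}\log(t/\tau).
\]
Apply H\"older's inequality, with the measure $r^2dr$, to the left side of
\eqref{eq:pairing-lower}. We obtain
\[
 \bigl(A^q\log(t/\tau)\bigr)^p
 \les F'(t)\bigl(t^{2-p'}\log(t/\tau)\bigr)^{p-1}.
\]
As $(2-p')(p-1)=p-2$, this says that
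\[
 F'(t)\gtrsim A^{pq}\,t^{2-p}\log(t/\tau),\qquad 2\tau\le t<T .
\]
For $t\ge4\tau$, integrate over $[t/2,t]$ and use
$\log\frac t{2\tau}\ge\frac12\log\frac t\tau$. This proves the lemma, and with
it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
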